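\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\Xhat}{\widehat X}
\newcommand{\ihat}{\hat{\imath}}
\renewcommand{\L}{\mathscr L}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\Sheaf}{\mathcal S}
\newcommand{\Asp}{\varOmega_{\mathrm{sp}}}
\newcommand{\Ltwo}{\varOmega_{(2)}}
\newcommand{\sa}{\mathfrak a}
\newcommand{\n}{\mathfrak n}
\newcommand{\al}{\alpha}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\mS}{SS}
\DeclareMathOperator{\Type}{Type}
\DeclareMathOperator{\Cube}{Cube}

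\begin{document}

\title[$L^2$-cohomology and forms on a Weyl chamber]
{$L^2$-cohomology of locally symmetric spaces and forms on a Weyl chamber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an arithmetic locally symmetric space and $\Xhat$ its reductive
Borel-Serre compactification. Saper proved that the $L^2$-cohomology sheaf
on $\Xhat$ is the realization of an $\L$-module, and he determined the
micro-support of that $\L$-module. We give short proofs of both theorems in
their full generality. The main step is to tensor special differential forms
with forms on one fixed Weyl chamber. This yields a complex which maps to
both of the sheaves to be compared, and the theory of quasi-special forms
becomes unnecessary.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $L^2$-cohomology of an arithmetic locally symmetric space $X$ is defined
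analytically, and much work has gone into describing it topologically. Zucker
\cite{Zwarped} localized it to a complex of sheaves $\Ltwo(\Xhat;\EE)$ on the
reductive Borel-Serre compactification and computed the stalks. For Hermitian
$X$ he conjectured that it is the intersection cohomology of the Baily-Borel
compactification; this was proved by Looijenga \cite{Loo} and by Saper and
Stern \cite{SS}. Borel and Casselman \cite{BC} gave a condition for finite
dimensionality, under which Nair \cite{Nair}, building on Franke
\cite{Franke}, identified $L^2$-cohomology with the weighted cohomology of
Goresky, Harder, and MacPherson \cite{GHM}. In general both the local and the
global groups can be infinite dimensional.

The general case was treated by Saper \cite{Sltwo} within his theory of
$\L$-modules \cite{Slmod}. He defined an $\L$-module $\Ltwo(E)$, proved that
its realization is $\Ltwo(\Xhat;\EE)$ \cite[Theorem~4]{Sltwo}, and computed
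its micro-support \cite[Theorem~24]{Sltwo}. It follows quickly from Zucker's
work that the two sheaves have isomorphic local cohomology. The difficulty
is to produce a global morphism, since an $L^2$ form cannot be restricted to
a boundary stratum. Saper introduces quasi-special forms, which decompose
recursively into finite sums of products near each stratum. He then deforms
an arbitrary $L^2$ form into a quasi-special one, stratum by stratum, using
cutoff homotopy operators which must be chosen separately for each form. We
know of no other proof.

In this paper we prove the same two theorems without decomposing any form.
We start from a tensor product and multiply. Let $\sa^+$ be the positive Weyl
chamber, and let $\T$ be the sheaf of sums $\sum\psi\otimes\omega$, where
$\omega$ is a special form on $\Xhat$ and $\psi$ is a form on all of $\sa^+$
whose growth is matched to the weights of $\omega$. Restriction to a stratum
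acts on $\omega$ alone, so $\T$ maps to the realization of an $\L$-module.
A partition of unity gives a map $t\colon X\to\sa^+$ which measures the
distance into the cusps, and $\psi\otimes\omega\mapsto t^*\psi\wedge\omega$
maps $\T$ to $\Ltwo(\Xhat;\EE)$. Both morphisms are global from the outset,
so it only remains to look at stalks. The analysis required is a linear
homotopy and a convolution in Euclidean space.

The closest precedent is Nair's inclusion of weighted special forms into a
weighted $L^2$ sheaf \cite{Nair}, and $t$ is a vector-valued analogue of the
logarithm of Franke's weight functions \cite{Franke}. The new ingredient is
the factor $\psi$, which carries the infinite dimensional cohomology. The
Euclidean tools are standard. One-sided smoothing and the one-variable
integral operators occur in Zucker's work (see \cite[\S2]{Zlp}), and
homotopies between maps at bounded distance are familiar from the
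quasi-isometry invariance of $L^p$-cohomology (compare \cite{Pansu}). The
construction of an $\L$-module from chains of parabolic subgroups is Saper's.

After fixing notation in \S\ref{sNot}, we recall special forms and Zucker's
calculation of stalks in \S\ref{sSp}, and $\L$-modules in \S\ref{sLmod}. This
background is also assumed in \cite{Sltwo}; no result of that paper is used.
The Euclidean lemmas are in \S\ref{sCyl}. In \S\ref{sDef} we define
$\Ltwo(E)$ and state the realization theorem. Local cohomology is computed in
\S\ref{sLoc}, and the theorem is proved in \S\ref{sProof}. The micro-support
is found in \S\ref{sMicro}, where one inequality replaces the lattice
arguments and the two applications of Langlands's lemma in
\cite[\S13]{Sltwo}. Finally \S\ref{sBZ} recovers the application to the
conjectures of Borel and Zucker. As in \cite{Sltwo}, that application depends
on deep results of \cite{Slmod}, which we do not simplify and which play no
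part in the two main theorems.

\section{Notation}
\label{sNot}

\subsection{Groups and Strata}
Let $G$ be a connected reductive $\QQ$-group, $D$ its symmetric space (with
the $\QQ$-split center divided out), $\Gamma\subset G(\QQ)$ an arithmetic
subgroup, and $X=\Gamma\backslash D$. Let $E$ be a regular, that is, finite
dimensional algebraic, $G$-module. The associated local system $\EE$ is
metrized by an admissible inner product.

A parabolic $\QQ$-subgroup $P$ has unipotent radical $N_P$ and Levi quotient
$L_P$. Write $A_P=A_G\times A_P^G$ for the identity component of the real
points of the maximal $\QQ$-split central torus of $L_P$, and ${}^0L_P$ for
the common kernel of the squares of the $\QQ$-characters of $L_P$. Let
$\rho_P$ be half the sum of the roots in $\n_P$, and put $\n_P^Q=\n_P/\n_Q$
for $P\subseteq Q$. The strata $X_P$ of $\Xhat$ are indexed by the finite
poset of $\Gamma$-conjugacy classes of such $P$. We denote by $\ihat_P$ the
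inclusion of the closure $\Xhat_P$ of $X_P$.

\subsection{Root Coordinates}
Let $\D$ be the set of simple $\QQ$-roots and $\D_P\subseteq\D$ the subset of
those nontrivial on $A_P$. The map $Q\mapsto\D_P^Q=\D_P\setminus\D_Q$
identifies the interval $[P,G]$ with the lattice of subsets of $\D_P$; the
complement of $Q$ in this lattice is written $(P,Q)$.

Using the roots as coordinates we identify $\sa_P^G$ with the coordinate
subspace $\RR^{\D_P}\subseteq\RR^\D$, and we put
\[
\sa^+=(0,\infty)^\D,\qquad O_P(s)=(s,\infty)^{\D_P}\quad(s\ge0),\qquad
\mathbf 1=(1,\dots,1)\in\sa^+ .
\]
Let $\pr_P\colon\RR^\D\to\RR^{\D_P}$ be the orthogonal projection for a Weyl
invariant inner product $(\ ,\ )$. Its matrix entries are nonnegative,
because distinct simple roots have nonpositive inner product. For
$\al\in\D_P$, the coroot $\al^\vee\in\sa_P^G$ corresponds under $(\ ,\ )$ to
a positive multiple of $\al|_{\sa_P^G}$.

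If $A_P^G$ acts on a vector by a character $\xi$, write
$\xi+\rho_P=\sum_{\al\in\D_P}c_\al\al$ on $\sa_P^G$ and call
$c\in\RR^{\D_P}$ the \emph{exponent} of the vector. Since
$\rho_P|_{\sa_Q}=\rho_Q$, the exponent for $Q\ge P$ is obtained by forgetting
the coordinates outside $\D_Q$. Superfluous coordinates of $c$ will always be
forgotten tacitly.

Let $H_{P,c}$ be the part of $H(\n_P;E)$ of exponent $c$. Kostant's theorem
\cite{Kos} gives natural transitive isomorphisms
$H(\n_P^Q;H(\n_Q^R;\,\cdot\,))\cong H(\n_P^R;\,\cdot\,)$, which we treat as
identities. As $A_Q$ acts trivially on $\n_P^Q$,
\begin{equation}
\label{eKos}
H(\n_P^Q;H_{Q,c'})=\bigoplus_{c|_{\D_Q}=c'}H_{P,c}.
\end{equation}

\subsection{Homological Algebra}
Tensor products are algebraic and over $\CC$, and carry the Koszul sign rule.
Graded coefficients are written on the left, so that
$H(\n;K\otimes M)=K\otimes H(\n;M)$ for a graded vector space $K$, and
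likewise for forms.

Given complexes $K_R$ for $R\in[P,S]$ and transitive maps $K_R\to K_{R'}$ for
$R\le R'$, let
\[
\Cube_{[P,S]}K=\bigoplus_{P\le R\le S}K_R[-\#\D_P^R]
\]
be the total complex of this cubical diagram, with the usual alternating
signs. It is acyclic if all vertices are acyclic, or if all edges in some one
direction $\al\in\D_P^S$ are quasi-isomorphisms.

\section{Special Differential Forms and $L^2$-cohomology}
\label{sSp}

In local statements we assume that $\Gamma$ is neat. This loses nothing. For
general $\Gamma$, the stalks of the sheaves below are the invariants of a
finite group in the corresponding stalks for a neat normal subgroup of finite
index, and taking invariants is exact.

\subsection{Special Neighborhoods}
A point $x\in X_P$ has a basis of open \emph{special neighborhoods} $U$ with
coordinates
\[
(a,y,n)\in O_P(s)\times Y\times(\Gamma\cap N_P)\backslash N_P(\RR)
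\;\cong\;U\cap X,
\]
where $Y$ is a small coordinate ball in $X_P$ \cite{BS}, \cite{Zwarped}. The
geodesic action of $A_P^G$ translates $a$. The three factors are orthogonal,
the metric on the first two is comparable to the Euclidean one, and
$dV\sim e^{-2\rho_P(a)}\,da\,dy\,dn$ \cite[\S4]{Bstable}.

\subsection{Special Forms}
An $\EE$-valued form is \emph{special} if, near each point of each $X_P$, it
is pulled back from an $N_P(\RR)$-invariant form in the variables $(y,n)$
\cite[\S13]{GHM}. These forms make up a complex of sheaves $\Asp(\Xhat;\EE)$
with stalks
\begin{equation}
\label{eStalk}
\Asp(\Xhat;\EE)_x\cong C(\n_P;E)\otimes\varOmega(X_P)_x\qquad(x\in X_P),
\end{equation}
where $C(\n_P;E)$ is the complex of Lie algebra cochains.

The group $A_P$ acts on this stalk through left translation by any lift to
$P(\RR)$; this is the usual action on $C(\n_P;E)$. Let
$\Asp(\Xhat;\EE)_{x,c}$ be the subcomplex of exponent $c$. For $Q\ge P$, a
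lift of $A_Q$ to $Q(\RR)$ is also a lift to $P(\RR)$. Hence a germ $\omega$
of exponent $c$ at $x$ has exponent $c|_{\D_Q}$ at nearby points of $X_Q$.
Since left translations by $N_P(\RR)$ and $A_P^G$ are isometries, such a germ
satisfies
\begin{equation}
\label{eNorm}
|\omega|^2\,dV\le \mathrm{const}\cdot e^{-2c\cdot a}\,da\,dy\,dn,
\qquad c\cdot a=\textstyle\sum_\al c_\al a_\al .
\end{equation}

For $P\le Q$ and a regular $L_Q$-module $M$, restriction to the boundary
followed by harmonic projection $C(\n_P^Q;M)\to H(\n_P^Q;M)$ is a morphism
\[
k_{PQ}\colon\Asp(\Xhat_Q;\mathbb M)\longrightarrow
\ihat_{P*}\Asp(\Xhat_P;\mathbb H(\n_P^Q;M)).
\]
It is natural in $M$, satisfies $k_{PQ}k_{QR}=k_{PR}$, and is an
$A_P$-equivariant quasi-isomorphism on the stalks at points of $X_P$
\cite[\S\S12, 13]{GHM}, \cite[\S4]{Slmod}.

\subsection{The $L^2$-cohomology Sheaf}
The sections of $\Ltwo(\Xhat;\EE)$ over $U$ are the smooth forms on $U\cap X$
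which, along with their exterior derivatives, are square integrable near each
point of $U$. Represent $H(\n_P;E)$ by harmonic cocycles, and view these as
special forms by \eqref{eStalk}.

\begin{thm}[Zucker {\cite[(4.24)]{Zwarped}}]
\label{tZucker}
Let $F_P(c)$ be the direct limit, as $s\to\infty$, of the complexes of smooth
forms $\psi$ on $O_P(s)$ for which $e^{-c\cdot a}\psi$ and
$e^{-c\cdot a}d\psi$ are square integrable. For $x\in X_P$ the map
\[
\bigoplus_cF_P(c)\otimes H_{P,c}\longrightarrow\Ltwo(\Xhat;\EE)_x,\qquad
\psi\otimes v\longmapsto\psi\wedge v,
\]
is a quasi-isomorphism.
\end{thm}

\section{$\L$-modules and Micro-support}
\label{sLmod}

We recall definitions from \cite{Slmod} and \cite{Sltwo}. A \emph{locally
regular} module is a direct sum of regular modules; Lie algebra cohomology
and sheaves of special forms are extended to such modules by direct sums. An
\emph{$\L$-module} $\M$ consists of bounded graded locally regular
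$L_P$-modules $E_P$ and $L_P$-maps $f_{PQ}\colon H(\n_P^Q;E_Q)\to E_P[1]$,
for $P\le Q$, such that
$\sum_{Q\in[P,R]}f_{PQ}\circ H(\n_P^Q;f_{QR})=0$ for all $P\le R$. Its
\emph{realization} is the complex of sheaves
\[
\Sheaf(\M)=\bigoplus_P\ihat_{P*}\Asp(\Xhat_P;\EE_P)
\quad\text{with differential}\quad d+\sum_{P\le Q}f_{PQ}\circ k_{PQ}.
\]
For $P\le Q$ one has the complex of $L_P$-modules
\[
i_P^*\ihat_Q^!\M=\bigoplus_{P\le R\le Q}H(\n_P^R;E_R)
\quad\text{with differential}\quad\sum_{P\le R\le S\le Q}H(\n_P^R;f_{RS}),
\]
written $i_P^*\M$ when $Q=G$. For $x\in X_P$ the map
\begin{equation}
\label{eReal}
\sum_{R\ge P}k_{PR}\colon\Sheaf(\M)_x\longrightarrow
i_P^*\M\otimes\varOmega(X_P)_x
\end{equation}
is a chain map, by the naturality and transitivity of $k$. Filtering by
$\#\D_R$ and by the degree in $E_R$ shows that it is a quasi-isomorphism.

Let $V$ be an irreducible $L_P$-module, on which $A_P$ acts by $\xi_V$. The
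\emph{type} $\Type_{Q,V}(\M)$ is the isotypical component
$H(i_P^*\ihat_Q^!\M)_V$. The \emph{weak micro-support} $\mS_w(\M)$ consists of
the $V$ whose type is nonzero for some $Q\ge P$ satisfying
\begin{equation}
\label{eSigns}
\langle\xi_V+\rho_P,\al^\vee\rangle\le0\quad(\al\in\D_P^Q),\qquad
\langle\xi_V+\rho_P,\al^\vee\rangle\ge0\quad(\al\in\D_Q).
\end{equation}
The \emph{micro-support} $\mS(\M)$ is the subset on which
$(V|_{{}^0L_P})^*\cong\overline{V|_{{}^0L_P}}$.

\section{Tame Differential Forms}
\label{sCyl}

Fix a finite set $I$ and $c\in\RR^I$. An \emph{orthant} is a product of
half-lines $(s_i,\infty)$. A \emph{cylinder} is a product $Z=O\times Y$ of an
orthant $O\subseteq\RR^I$ and a nonempty convex open subset $Y$ of a
Euclidean space; its points are written $(a,y)$. For each bounded open
$Y'\subseteq Y$ we have a \emph{strip} $O\times Y'$, which is the union of
the \emph{cells} $Z_m=(O\cap(m+[0,1]^I))\times Y'$, $m\in\ZZ^I$.

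Let $A_{(2),I}(Z;c)$ be the complex of smooth forms $\psi$ on $Z$ such that
$e^{-c\cdot a}\psi$ and $e^{-c\cdot a}d\psi$ are square integrable on every
strip. Call a smooth form $\psi$ \emph{tame} if for every strip and every
partial derivative $\partial$ of order $\ge0$ the numbers
\[
\|\partial\psi\|_m=e^{-c\cdot m}\sup_{Z_m}|\partial\psi|
\]
are square summable over $m$ (empty cells contribute $0$). Tame forms make
up a subcomplex $B_I(Z;c)\subseteq A_{(2),I}(Z;c)$. For $J\subseteq I$ we can
regard $Z$ as a cylinder for $J$, and both complexes grow when $I$ is
replaced by $J$.

A \emph{shear} is a map $f\colon Z\to Z'$ between cylinders of the form
\[
f(a,y)=(a+u(y),w(y)),
\]
with $u$ and $w$ smooth on a neighborhood of the closure of $Y$. Compositions
and convex combinations of shears are shears. Two maps $f_0,f_1$ into a
convex set have the linear homotopy $\Phi(r,z)=(1-r)f_0(z)+rf_1(z)$ and the
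operator
\begin{equation}
\label{eHom}
h\psi=\int_0^1\iota_{\partial/\partial r}\Phi^*\psi\,dr,\qquad
dh+hd=f_1^*-f_0^*.
\end{equation}

\begin{lem}
\label{lShear}
\leavevmode
\begin{enumerate}
\item[(i)] Pullback by a shear preserves tameness, and so does the operator
\eqref{eHom} of two shears. Every shear induces a homotopy equivalence
$B_I(Z';c)\to B_I(Z;c)$.
\item[(ii)] If $Z$ is an orthant, the inclusion
$B_I(Z;c)\subseteq A_{(2),I}(Z;c)$ is a homotopy equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix a strip of $Z$. On it a shear, or the linear homotopy of two shears,
has bounded derivatives of every positive order. It sends the strip into a
strip of $Z'$, and sends $Z_m$ into the union of the cells $Z'_{m'}$ with
$|m'-m|$ at most a constant. The chain rule now gives the first assertion.
There is always a shear $Z'\to Z$, namely $(a,y')\mapsto(a+v,y_0)$ with
$y_0\in Y$ and $v$ large. It is a homotopy inverse to any shear $Z\to Z'$, by
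\eqref{eHom} applied to each composite and the identity.

(ii) Let $\phi$ be a smooth function of integral $1$ with compact support in
$(0,1)^{\dim Z}$. For $v$ in this cube the translation $\tau_v$ maps $Z$ to
itself. Set
\[
\sigma\psi=\int\phi(v)\,\tau_v^*\psi\,dv,\qquad
h'\psi=\int\phi(v)\int_0^1\tau_{rv}^*\iota_v\psi\,dr\,dv,
\]
so that $\sigma$ is a chain map and $dh'+h'd=\sigma-1$. Putting derivatives
on $\phi$ and using the Cauchy-Schwarz inequality, we bound
$|\partial\sigma\psi(z)|$ by a constant times the $L^2$-norm of $\psi$ on
$z+(0,1)^{\dim Z}$. Thus $\sigma$ maps $A_{(2),I}$ into $B_I$. The operator
$h'$ is an average of contractions and translations by bounded vectors. So it
preserves tameness, and by Minkowski's inequality it preserves weighted
square integrability on strips. Since $dh'\psi=\sigma\psi-\psi-h'd\psi$, it
preserves $A_{(2),I}$. Hence $\sigma$ is a homotopy inverse to the inclusion.
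\end{proof}

The next lemma will not be needed until \S\ref{sMicro}.

\begin{lem}
\label{lHardy}
Let $\al\in I\subseteq\D$.
\begin{enumerate}
\item[(i)] If $c_\al<0$, then $B_I(\sa^+;c)$ is acyclic.
\item[(ii)] If $c_\al>0$, then
$B_I(\sa^+;c)\subseteq B_{I\setminus\{\al\}}(\sa^+;c)$ is a
quasi-isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\iota$ be contraction with $\partial/\partial a_\al$. Integrating in the
variable $a_\al$, put $h\psi=-\int_{a_\al}^\infty\iota\psi$ in case (i) and
$h\psi=\int_1^{a_\al}\iota\psi$ in case (ii). The $a_\al$-derivative of
$h\psi$ is $\iota\psi$. If $\partial$ does not involve $a_\al$, then
\[
\|\partial h\psi\|_m\le\sum_{j\ge0}e^{-|c_\al|j}\,
\|\partial\psi\|_{m\pm je_\al},
\]
where $e_\al$ is the coordinate vector and the sign is $+$ in (i) and $-$ in
(ii). Convolution with a summable sequence preserves $\ell^2$, so $h$
preserves $B_I$.

In case (i), $dh+hd=1$. In case (ii), $dh+hd=1-q^*$, where $q$ sets $a_\al$
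equal to $1$. For the index set $I\setminus\{\al\}$ the map $q$ is a shear,
and $h$ is the operator \eqref{eHom} of $q$ and the identity; so $h$ also
preserves $B_{I\setminus\{\al\}}$. Finally $q^*$ maps $B_{I\setminus\{\al\}}$
into $B_I$, because $\sum_{j\ge0}e^{-2c_\al j}<\infty$. It is therefore a
homotopy inverse to the inclusion.
\end{proof}

When $I=\D_Q$ we use the subscript $Q$ in place of $I$, and we abbreviate
$B_Q(c)=B_Q(\sa^+;c)$.

\section{The $L^2$-cohomology $\L$-module}
\label{sDef}

\subsection{}
A \emph{system} $K$ consists of bounded complexes of vector spaces
$K_{PQ}(c)$, for $P\le Q$ and $c\in\RR^{\D_Q}$, together with transitive
chain maps
\[
g\colon K_{P'Q'}(c)\to K_{PQ}(c)\qquad
(P\le P'\le Q'\le Q,\ c\in\RR^{\D_{Q'}}).
\]
It determines an $\L$-module $\M(K)$ with
\[
E_P=\bigoplus_{P=R_0<\dots<R_k}\ \bigoplus_{c\in\RR^{\D_P}}
K_{R_0R_k}(c)[-k]\otimes H_{P,c}.
\]
By \eqref{eKos}, $H(\n_P^Q;E_Q)$ is given by the same formula, with the chains
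starting at $R_0=Q$. The maps $f$ are the components of
\begin{equation}
\label{eDiff}
(f\phi)_{R_0\dots R_k}=(-1)^kd\phi_{R_0\dots R_k}
+\sum_{\ell=0}^k(-1)^\ell g\,\phi_{R_0\dots\widehat{R_\ell}\dots R_k},
\end{equation}
where the sum is absent if $k=0$. The term $\ell=0$ belongs to $f_{R_0R_1}$
and the others to $f_{R_0R_0}$. The $\L$-module condition is the usual
identity $f^2=0$ for simplicial cochains.

For $P\le P'$ the projection $\pr_{P'}$ maps $O_P(s)$ into $O_{P'}(s)$, and
it is a shear for every $I\subseteq\D_{P'}$. When the coordinates outside
$\D_{P'}$ are fixed it is a translation, so by Fubini's theorem
$\pr_{P'}^*$ preserves $A_{(2),I}$. The same is true with $(s,\infty)^\D$ in
place of $O_P(s)$. We therefore have a system
\[
F_{PQ}(c)=\varinjlim_sA_{(2),Q}(O_P(s);c),\qquad g=\pr_{P'}^*,
\]
in which $F_{PP}(c)$ is the complex $F_P(c)$ of Theorem~\ref{tZucker}.
Saper's \emph{$L^2$-cohomology $\L$-module} is $\Ltwo(E)=\M(F)$.

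\begin{rem*}
This agrees with \cite[\S9]{Sltwo} after three changes of convention. First,
the tensor factors appear there in the opposite order. Second, the signs used
there result from multiplying the summand of $R_0<\dots<R_k$ by $(-1)^k$ if
$R_k\ne G$ and by $(-1)^{k+1}$ if $R_k=G$. Third, $\RR^{\D_P}$ is replaced
there by the torsor $\mathscr A_P^G={}^0P(\RR)\backslash D$. This is the
product of the $\mathscr A_Q^G$ over the maximal proper $Q\ge P$, so a choice
of origin for each $\Gamma$-class of maximal $Q$ trivializes all the torsors
compatibly with projections. Two choices differ by translations $b_P$ with
$\pr_Qb_P=b_Q$. The homotopies $\int_0^1\tau_{rb_P}^*\iota_{b_P}\,dr$ commute
with the maps $g$, so the choice has no effect in the derived category.
\end{rem*}

\begin{thm}
\label{tMain}
In the derived category of sheaves on $\Xhat$ there is a canonical
isomorphism
\[
\Sheaf(\Ltwo(E))\cong\Ltwo(\Xhat;\EE),
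\]
functorial in $E$.
\end{thm}

We prove this in \S\ref{sProof}.

\subsection{}
The first step is to move all the forms to the one chamber $\sa^+$. Call a
system \emph{uniform} if $K_{PQ}(c)=K_Q(c)$ is independent of $P$, with $g$
the identity when $Q'=Q$. The complexes $B_Q(c)$ and their inclusions form a
uniform system $B$.

\begin{lem}
\label{lCompare}
The $\L$-modules $\Ltwo(E)$ and $\M(B)$ have canonically isomorphic types,
and their realizations are canonically isomorphic in the derived category.
\end{lem}

\begin{proof}
Let $F'_Q(c)=\varinjlim_sA_{(2),Q}((s,\infty)^\D;c)$. Pullback by $\pr_P$ and
passage to germs are morphisms of systems
\[
F_{PQ}(c)\longrightarrow F'_Q(c)\longleftarrow B_Q(c).
\]
For each $s$ they are pullbacks by shears between orthants, so they are
quasi-isomorphisms by the two parts of Lemma~\ref{lShear}. They remain so in
the direct limit. Filtering by $k$ shows that a termwise quasi-isomorphism of
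systems induces a quasi-isomorphism on every $i_P^*\ihat_Q^!$, and hence on
realizations by \eqref{eReal}.
\end{proof}

\section{Local Cohomology}
\label{sLoc}

Let $K$ be a uniform system. Put
\[
\check K_S(c)=\bigoplus_{S\le R_0<\dots<R_k}K_{R_k}(c)[-k]
\]
with the differential \eqref{eDiff}, so that
$i_P^*\M(K)=\bigoplus_c\check K_P(c)\otimes H_{P,c}$.

\begin{prop}
\label{pLocal}
\leavevmode
\begin{enumerate}
\item[(i)] The diagonal $\delta\colon K_S(c)\to\check K_S(c)$, whose component
at each one-element chain is $g$, is a quasi-isomorphism.
\item[(ii)] For $P\le Q$,
\[
H(i_P^*\ihat_Q^!\M(K))\cong
\bigoplus_cH\bigl(\Cube_{[P,(P,Q)]}K(c)\bigr)\otimes H_{P,c}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) Fix a degree in $K$. The resulting complex of simplicial cochains,
augmented by $\delta$, is contracted by coning off the least element $S$:
send $\phi$ to the cochain $(R_0,\dots,R_k)\mapsto\phi_{SR_0\dots R_k}$,
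understood to be $0$ if $R_0=S$, and send a $0$-cochain $\phi$ to $\phi_S$.

(ii) We use the Mayer-Vietoris resolution (compare \cite[Lemma~3.7]{Slmod}).
Fix $c$. The coefficient of $H_{P,c}$ in $i_P^*\ihat_Q^!\M(K)$ is the
subcomplex $N\subseteq\check K_P$ of chains with $R_0\le Q$. Restriction of
cochains gives a sequence
\[
0\to N\to\check K_P\to\bigoplus_{\#\D_P^S=1}\check K_S
\to\bigoplus_{\#\D_P^S=2}\check K_S\to\cdots,
\]
in which $S$ runs over $[P,(P,Q)]$. A chain occurs in $\check K_S$ exactly
when $\D_P^S\subseteq\D_P^{R_0}\setminus\D_P^Q$. If the latter set is empty,
the chain occurs just in $N$ and $\check K_P$. Otherwise it contributes the
augmented cochain complex of a simplex. So the sequence is exact, and $N$ is
quasi-isomorphic to $\Cube_{[P,(P,Q)]}\check K$. The diagonals form a map of
cubes $K\to\check K$, and we conclude by (i).
\end{proof}

\section{Proof of Theorem~\ref{tMain}}
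\label{sProof}

By Lemma~\ref{lCompare} it is enough to construct a complex of sheaves $\T$
and quasi-isomorphisms
\[
\Sheaf(\M(B))\xleftarrow{\ \kappa\ }\T\xrightarrow{\ \mu\ }\Ltwo(\Xhat;\EE).
\]

\subsection{The Complex $\T$}
Every $B_P(c)$ is a subcomplex of $B_G$, which we view as a constant complex
of sheaves. For $x\in X_P$ set
\[
\T_x=\bigoplus_cB_P(c)\otimes\Asp(\Xhat;\EE)_{x,c}
\ \subseteq\ \bigl(B_G\otimes\Asp(\Xhat;\EE)\bigr)_x .
\]
Let $\psi\in B_P(c)$ and let $\omega$ have exponent $c$ at $x$. At a nearby
point $x'\in X_Q$ the form $\omega$ has exponent $c|_{\D_Q}$, and
$\psi\in B_Q(c)$; so $\psi\otimes\omega\in\T_{x'}$. Hence the $\T_x$ are the
stalks of a subcomplex of sheaves $\T$.

\subsection{Restriction to the Strata}
The summand of $\Sheaf(\M(B))$ indexed by a one-element chain $R$ is
\[
\bigoplus_cB_R(c)\otimes\ihat_{R*}\Asp(\Xhat_R;\mathbb H_{R,c}).
\]
The morphism $1\otimes k_{RG}$ maps $\T$ into this summand. Indeed, take
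$\psi\otimes\omega\in\T_x$ as above, with $x\in X_P$ and $P\le R$. Then
$\psi\in B_R(c)$, and near $x$ the form $k_{RG}\omega$ has values in
$\mathbb H_{R,c}$. Define
\[
\kappa=\sum_R1\otimes k_{RG}\colon\T\longrightarrow\Sheaf(\M(B)).
\]
By \eqref{eDiff}, the differential of $\kappa\eta$ has component
$(1\otimes k_{RG})d\eta$ at the chain $R$, and component
$(1\otimes(k_{RS}k_{SG}-k_{RG}))\eta=0$ at the chain $R<S$. It has no other
components, so $\kappa$ is a chain map.

At $x\in X_P$, the composite of $\kappa$ with the quasi-isomorphism
\eqref{eReal} is the direct sum over $c$ of the maps
\[
\delta\otimes k_{PG}\colon B_P(c)\otimes\Asp(\Xhat;\EE)_{x,c}\longrightarrow
\check B_P(c)\otimes\bigl(H_{P,c}\otimes\varOmega(X_P)_x\bigr).
\]
Both factors are quasi-isomorphisms, the first by
Proposition~\ref{pLocal}(i). Thus $\kappa$ is a quasi-isomorphism.

\subsection{Heights}
A \emph{height} on an open set $U\subseteq\Xhat$ is a smooth map
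$t\colon U\cap X\to\sa^+$ which, for all $P$ and near each point of
$U\cap X_P$, has the form
\begin{equation}
\label{eHeight}
t(a,y,n)=a+u(y),\qquad u\colon Y\to\RR^\D.
\end{equation}
Equivalently, near such a point $t$ is invariant under $N_P(\RR)$ and
equivariant for the geodesic action of $A_P^G$. Since $N_Q\subseteq N_P$ and
$A_Q^G\subseteq A_P^G$ for $Q\ge P$, the formula
\[
t_U(a,y,n)=a+\mathbf 1
\]
defines a height on the whole of a special neighborhood $U$ of a point of
$X_P$.

Heights exist on $\Xhat$. To see this, consider on $U$ the function
$\chi_0(y)\prod_{\al\in\D_P}\chi(a_\al)$, where $\chi_0\ge0$ is a bump
function on $Y$, and $\chi\ge0$ is smooth, $0$ below $s+1$, and $1$ above
$s+2$. It has compact support in $U$. It is special, because near a point of
$X_Q$ it depends only on $y$ and on the $a_\al$ with $\al\in\D_P^Q$. As
$\Xhat$ is compact, finitely many such functions can be normalized to a
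partition of unity $\{\phi_i\}$ by special functions, subordinate to special
neighborhoods $U_i$. Then $t=\sum\phi_it_{U_i}$ is a height, since near any
point of $X_Q$ the $\phi_i$ are invariant under both $N_Q(\RR)$ and $A_Q^G$.
(If $\Gamma$ is not neat, average a height for a neat normal subgroup of
finite index.)

\subsection{Multiplication}
For a height $t$ on $U$ define a chain map from $\T|_U$ to the sheaf of all
smooth forms on $U\cap X$ by
\[
\mu_t(\psi\otimes\omega)=t^*\psi\wedge\omega .
\]

\begin{prop}
\label{pMult}
The map $\mu_t$ is a quasi-isomorphism $\T|_U\to\Ltwo(\Xhat;\EE)|_U$, and its
homotopy class is independent of $t$.
\end{prop}

\begin{proof}
Let $x\in U\cap X_P$, let $\psi\in B_P(c)$, and let $\omega$ have exponent
$c$ at $x$. On a small special neighborhood of $x$, \eqref{eHeight} is a
shear $O_P(s)\times Y\to\sa^+$ for $I=\D_P$. So $t^*\psi$ is tame by
Lemma~\ref{lShear}(i), and $t^*\psi\wedge\omega$ is square integrable by
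\eqref{eNorm}. Its exterior derivative is a sum of two forms of the same
kind. Thus $\mu_t$ takes values in $\Ltwo(\Xhat;\EE)$.

If $t_0$ and $t_1$ are heights on $U$ and $h$ is their operator \eqref{eHom},
then $\psi\otimes\omega\mapsto h\psi\wedge\omega$ is a homotopy between
$\mu_{t_0}$ and $\mu_{t_1}$. It too takes values in $\Ltwo(\Xhat;\EE)$, since
$h\psi$ is tame by Lemma~\ref{lShear}(i).

To show that $\mu_t$ is a quasi-isomorphism at $x$, we may therefore take $U$
to be a special neighborhood of $x$ and $t=t_U$. By \eqref{eStalk} and the
Poincar\'e lemma on $X_P$, the inclusion
$\bigoplus_cB_P(c)\otimes H_{P,c}\to\T_x$ is a quasi-isomorphism. Its
composite with $\mu_t$ is
\[
\bigoplus_cB_P(c)\otimes H_{P,c}\xrightarrow{\ j^*\otimes1\ }
\bigoplus_cF_P(c)\otimes H_{P,c}\longrightarrow\Ltwo(\Xhat;\EE)_x,
\]
where $j\colon O_P(s)\to\sa^+$ is the shear $a\mapsto a+\mathbf 1$. The first
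arrow is a quasi-isomorphism by Lemma~\ref{lShear}, and the second by
Theorem~\ref{tZucker}.
\end{proof}

Take $\mu=\mu_t$ for a height $t$ on $\Xhat$. All our morphisms are
functorial in $E$, and the choice of $t$ does not affect the homotopy class
of $\mu$. This proves Theorem~\ref{tMain}.\qed

\section{The Micro-support of the $L^2$-cohomology $\L$-module}
\label{sMicro}

Following \cite[\S13]{Sltwo}, for $P\le S$ let
$H_{(2)}(\mathscr A^G_{[P,S]})$ be the cohomology of the cube with vertices
$A_{(2),R}(O;0)$, $R\in[P,S]$, where $O$ is an orthant in $\sa_P^G$. By
Lemma~\ref{lShear} it is unchanged by restriction to a smaller orthant. We
take $O=O_P(0)$.

\begin{thm}
\label{tMicro}
An irreducible $L_P$-module $V$ lies in $\mS_w(\Ltwo(E))$ if and only if
\[
H(\n_P;E)_V\ne0\qquad\text{and}\qquad(\xi_V+\rho_P)|_{\sa_P^G}=0 .
\]
It lies in $\mS(\Ltwo(E))$ if and only if in addition
$(V|_{{}^0L_P})^*\cong\overline{V|_{{}^0L_P}}$. For $V\in\mS_w(\Ltwo(E))$ and
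every $Q\ge P$,
\[
\Type_{Q,V}(\Ltwo(E))\cong H_{(2)}(\mathscr A^G_{[P,(P,Q)]})\otimes
H(\n_P;E)_V .
\]
The first factor is $\CC$ if $P=G$ and is infinite dimensional otherwise.
\end{thm}

\begin{proof}
Write $\nu=(\xi_V+\rho_P)|_{\sa_P^G}=\sum c_\al\al$. By Lemma~\ref{lCompare}
and Proposition~\ref{pLocal}(ii),
\[
\Type_{Q,V}(\Ltwo(E))\cong H\bigl(\Cube_{[P,(P,Q)]}B(c)\bigr)\otimes
H(\n_P;E)_V .
\]
The vertices of this cube are the complexes $B_I(\sa^+;c)$ with
$\D_P^Q\subseteq I\subseteq\D_P$. If $c_\al<0$ for some $\al\in\D_P^Q$, they
are all acyclic by Lemma~\ref{lHardy}(i). If $c_\al>0$ for some $\al\in\D_Q$,
all edges in direction $\al$ are quasi-isomorphisms by
Lemma~\ref{lHardy}(ii). So a nonzero type forces $H(\n_P;E)_V\neq0$ and
\[
c_\al\ge0\quad(\al\in\D_P^Q),\qquad c_\al\le0\quad(\al\in\D_Q).
\]
These signs are opposite to those in \eqref{eSigns}. Hence if $V$ is in the
weak micro-support, then
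\[
(\nu,\nu)=\sum_{\al\in\D_P}c_\al\,(\nu,\al)\le0,
\]
and $\nu=0$.

Conversely suppose $\nu=0$, so that every $Q\ge P$ satisfies \eqref{eSigns}.
The map $j\colon O\to\sa^+$, $a\mapsto a+\mathbf 1$, is a shear for every
$I\subseteq\D_P$. By Lemma~\ref{lShear}, $j^*\colon B_R(0)\to A_{(2),R}(O;0)$
is a quasi-isomorphism at each vertex of the cube. This gives the formula for
the type.

It remains to prove the last assertion, which shows in particular that the
first factor is nonzero. The case $P=G$ is trivial, so let $r=\#\D_P>0$.
Choose a smooth function $\chi$ on $O$ which vanishes near the origin, is
supported in a closed cone contained in $O\cup\{0\}$, and for $|a|\ge1$ is
homogeneous of degree $0$ and not identically zero. Put
\[
u_\lambda=\chi\,|a|^{-\lambda},\qquad\max(0,r/2-1)<\lambda<r/2 .
\]
Then $du_\lambda$ is square integrable. For $R>P$ the function $u_\lambda$
has bounded support on each strip, so it lies in $A_{(2),R}(O;0)$. Thus the
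formal coboundary of $u_\lambda$, placed at the vertex $P$, is a $1$-cocycle
of the cube. A linear relation among the classes of these cocycles would make
a nontrivial combination of the $u_\lambda$, plus a constant, square
integrable on $O$. This is impossible since $0<\lambda<r/2$.
\end{proof}

\section{The Conjectures of Borel and Zucker}
\label{sBZ}

Let $X^*$ be a Satake compactification of $X$ all of whose real boundary
components, including $D$, are equal-rank. Let $\pi\colon\Xhat\to X^*$ be the
quotient map \cite{Zsatake} and let $p$ be a middle perversity. We quote three
facts, for irreducible $E$; they are the ones used in \cite[\S14]{Sltwo}.
\begin{enumerate}
\item[(a)] The sheaf $\Ltwo(\Xhat;\EE)$ is fine \cite{Zwarped}, so
$\Ltwo(X^*;\EE)\cong R\pi_*\Ltwo(\Xhat;\EE)$.
\item[(b)] Since $D$ is equal-rank, $E$ is the only module $V$ satisfying all
three conditions of Theorem~\ref{tMicro} \cite[1.5, 1.6, 3.6]{BC}.
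\item[(c)] Let $\M$ be an $\L$-module with finite dimensional $E_P$, with
$\mS(\M)=\{E\}$, and with type in degree $0$. Then $R\pi_*\Sheaf(\M)$
satisfies, along every proper stratum, the local conditions which
characterize the intersection complex $\mathcal I_p\mathcal C$. In particular
its stalk cohomology there vanishes in degrees at least half the codimension
\cite[Theorem~10.4, Corollary~26.2, \S27]{Slmod}.
\end{enumerate}
To apply (c) we cut $\M(B)$ into pieces built from finite dimensional
$\L$-modules, somewhat in the spirit of \cite{Smixed}.

\begin{cor}
There is a natural isomorphism
$\Ltwo(X^*;\EE)\cong\mathcal I_p\mathcal C(X^*;\EE)$ in the derived category.
\end{cor}

\begin{proof}
We may assume $E$ irreducible. For $c\in\RR^{\D_Q}$ let
$J(c)=\{\al\in\D_Q\mid c_\al=0\}$. Replace $B_Q(c)$ by $0$ if $c$ has a
negative coordinate, and then enlarge each remaining $B_Q(c)$ to
$B_{J(c)}(\sa^+;0)$. By Lemma~\ref{lHardy} both steps are termwise
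quasi-isomorphisms of uniform systems. Filter the resulting system by
$\#J(c)$. The associated graded system is
\[
\bigoplus_{J\subseteq\D}B_J(\sa^+;0)\otimes W^J,\qquad
W^J_Q(c)=\begin{cases}\CC&\text{if $c\ge0$ and $J(c)=J$,}\\
0&\text{otherwise,}\end{cases}
\]
where the maps between nonzero terms of $W^J$ are identities.

Each $W^J$ has the two properties in Lemma~\ref{lHardy}. The first paragraph
of the proof of Theorem~\ref{tMicro}, together with (b), therefore gives
$\mS(\M(W^J))\subseteq\{E\}$. The type at $E$ is $W^J_G\otimes E$, which is
$E$ if $J=\emptyset$ and $0$ otherwise. By (c),
$R\pi_*\Sheaf(\M(W^\emptyset))\cong\mathcal I_p\mathcal C(X^*;\EE)$.

For $J\ne\emptyset$ the sheaf $\Sheaf(\M(W^J))$ vanishes on $X$, and (c)
applies to $\M(W^\emptyset)\oplus\M(W^J)[n]$ for every $n\in\ZZ$. The bound on
stalks then forces $R\pi_*\Sheaf(\M(W^J))=0$. Since $\pi$ is proper, $R\pi_*$
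commutes with tensoring by $B_J(\sa^+;0)$. So only $J=\emptyset$ contributes,
and $B_\emptyset(\sa^+;0)$ is quasi-isomorphic to $\CC$ by
Lemma~\ref{lShear}(i). The corollary follows from Theorem~\ref{tMain},
Lemma~\ref{lCompare}, and (a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bstable} A.~Borel, \emph{Stable real cohomology of arithmetic
groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 235--272.

\bibitem{BC} A.~Borel and W.~Casselman, \emph{$L^2$-cohomology of locally
symmetric manifolds of finite volume}, Duke Math. J. \textbf{50} (1983),
625--647.

\bibitem{BS} A.~Borel and J.-P.~Serre, \emph{Corners and arithmetic groups},
Comment. Math. Helv. \textbf{48} (1973), 436--491.

\bibitem{Franke} J.~Franke, \emph{Harmonic analysis in weighted
$L_2$-spaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{31} (1998), 181--279.

\bibitem{GHM} M.~Goresky, G.~Harder, and R.~MacPherson, \emph{Weighted
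cohomology}, Invent. Math. \textbf{116} (1994), 139--213.

\bibitem{Kos} B.~Kostant, \emph{Lie algebra cohomology and the generalized
Borel-Weil theorem}, Ann. of Math. (2) \textbf{74} (1961), 329--387.

\bibitem{Loo} E.~Looijenga, \emph{$L^2$-cohomology of locally symmetric
varieties}, Compositio Math. \textbf{67} (1988), 3--20.

\bibitem{Nair} A.~Nair, \emph{Weighted cohomology of arithmetic groups}, Ann.
of Math. (2) \textbf{150} (1999), 1--31.

\bibitem{Pansu} P.~Pansu, \emph{Cup-products in $L^{q,p}$-cohomology:
discretization and quasi-isometry invariance}, arXiv:1702.04984.

\bibitem{Slmod} L.~Saper, \emph{$\mathscr L$-modules and micro-support},
arXiv:math/0112251.

\bibitem{Sltwo} L.~Saper, \emph{$L^2$-cohomology of locally symmetric spaces,
I}, Pure Appl. Math. Q. \textbf{1} (2005), 889--937; arXiv:math/0412353.

\bibitem{Smixed} L.~Saper, \emph{$\mathscr L$-modules are mixed},
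arXiv:2604.07719.

\bibitem{SS} L.~Saper and M.~Stern, \emph{$L_2$-cohomology of arithmetic
varieties}, Ann. of Math. (2) \textbf{132} (1990), 1--69.

\bibitem{Zwarped} S.~Zucker, \emph{$L_2$ cohomology of warped products and
arithmetic groups}, Invent. Math. \textbf{70} (1982), 169--218.

\bibitem{Zsatake} S.~Zucker, \emph{Satake compactifications}, Comment. Math.
Helv. \textbf{58} (1983), 312--343.

\bibitem{Zlp} S.~Zucker, \emph{On the reductive Borel-Serre compactification:
$L^p$-cohomology of arithmetic groups (for large $p$)}, Amer. J. Math.
\textbf{123} (2001), 951--984; arXiv:0704.1335.

\end{thebibliography}
\end{document}
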